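\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\Ao}{\mathbf A_0}
\newcommand{\aA}{{}_{\mathcal A}}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\Bt}{\mathcal B_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
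\newcommand{\ov}{\overline}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Symmetric crystals of symmetrizable type]
{Symmetric crystals and global bases\\ of symmetrizable Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a symmetrizable Kac-Moody algebra, a diagram involution $\theta$ without fixed vertices, and a $\theta$-invariant dominant weight $\la$, Enomoto and Kashiwara attached a module $V_\theta(\la)$. They conjectured that it has a crystal basis and a global basis. Earlier results require a symmetric Cartan matrix. We prove the conjecture in general. The divided power method of Bao and Wang for quantum symmetric pairs is carried over to the Enomoto-Kashiwara algebra, where it yields canonical bases on tensor products. These control the integral form of $V_\theta(\la)$ and allow us to assemble its basis from subdiagrams with two vertices. We also obtain a Littlewood-Richardson rule and a character formula of Weyl-Kac type.
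\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\em 2020 Mathematics Subject Classification.} Primary 17B37.}
\let\thefootnote\relax\footnotetext{{\em Keywords:} symmetric crystals, global bases, divided powers, based modules.}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The negative half $\U^-$ of a quantum group has a crystal basis and a canonical, or global, basis \cite{Ka91, Lu94}. In type A these bases govern the simple modules of affine Hecke algebras of type A. Looking for a counterpart in type B, Enomoto and Kashiwara \cite{EK06} started from a symmetrizable Cartan datum with an involution $\theta$ and modified the $q$-boson relations to
\[
E_iF_j=q^{-(\al_i,\al_j)}F_jE_i+\delta_{i,j}+\delta_{\theta i,j}T_i .
\]
The resulting algebra $\Bt$ has a simple highest weight module $V_\theta(\la)$ for each $\theta$-invariant dominant weight $\la$. They conjectured that $V_\theta(\la)$ has a crystal basis, called a symmetric crystal, and a global basis whenever $\theta$ fixes no vertex; see Conjecture~\ref{conj:EK}. A second conjecture, for diagrams of type A, related these bases to affine Hecke algebras of type B.

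The existence of the bases was proved in \cite{EK08} for $\mathfrak{gl}_\infty$ and $\la=0$ by a computation with PBW bases. Enomoto \cite{En09} proved it for all symmetric Cartan matrices and $\la=0$, using perverse sheaves on representation spaces of quivers with involution. Varagnolo and Vasserot \cite{VV11} brought nonzero $\la$ into the geometric picture by means of framings, and proved the conjecture on Hecke algebras. A variant for type D was proposed in \cite{KM07} and treated in \cite{SVV11}. The Cartan matrix is symmetric in all of these results. To our knowledge the existence conjecture has remained open beyond that case, for instance for the flips of the affine diagrams $C_n^{(1)}$ and $D_{n+1}^{(2)}$ with $n\ge 3$ odd.

\subsection{Obstacles}

For $\U^-$ itself, all symmetrizable types are covered by Kashiwara's grand loop. That argument uses the compatibility of the projections $\U^-\to L(\mu)$ with crystal lattices. It also uses the anti-involution $*$ of $\U^-$, to prove that the global bases built from different vertices agree.

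Neither tool is available for $V_\theta(\la)$. This module is not an algebra. The projection $\U^-\to V_\theta(0)$ sends $f_if_{\theta i}$ to $(q_i+q_i^{-1})F_i^{(2)}\phi_0$, so it does not respect lattices. Nor is it clear at the outset that $V_\theta(\la)$ is semisimple over the subalgebra attached to a pair $\{i,\theta i\}$.

\subsection{Goal}

Our purpose is to prove the following (Theorem~\ref{thm:main}).

\begin{mainthm}
For every symmetrizable Cartan datum, every involution $\theta$ without fixed vertices and every $\theta$-invariant dominant weight $\la$, the module $V_\theta(\la)$ has a crystal basis and a global basis.
\end{mainthm}

The proof uses Kashiwara's theorems for quantum groups, and Enomoto's theorem for diagrams with two vertices. If $i$ and $\theta i$ are never joined by more than one edge, the algebraic results of \cite{EK08} can replace Enomoto's theorem, and no geometry is needed.

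\subsection{Divided powers and tensor products}

The method comes from the work of Bao and Wang on quantum symmetric pairs of Kac-Moody type \cite{BW21}. Their $\imath$divided powers are integral, bar invariant, and have a known leading term. For this reason they generate the integral form of a tensor product from vectors on which the bar involution is already understood. The integrality of the bar involution follows, and with it the canonical basis. See \cite[Lemma~6.3, Theorem~6.15]{BW21}, and the related papers \cite{BW16, BWW20}.

The algebra $\Bt$ is not among the $\imath$quantum groups studied there. But it is a comodule algebra over $\U$, and the coaction sends $F_i^{(n)}$ to an expression of the same form as an $\imath$divided power at a non-fixed vertex. This is enough to run their argument. We find that $L(\mu)\otimes M$ is a based $\Bt$-module whenever $M$ is one (Theorem~\ref{thm:tensor}).

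\subsection{From two vertices to all vertices}

Let $J=\{i,\theta i\}$. The integral form of $V_\theta(\la)$ is a sum of images of the integral forms of tensor products
\[
L_J(\mu_r)\otimes\cdots\otimes L_J(\mu_1)\otimes V_J(\la)
\]
formed with respect to $J$. The maps need not respect bases. Still, one integrality property of based modules, which we call the Weyl property, passes to sums of images. It makes up for the missing semisimplicity.

Now suppose the basis of $V_\theta(\la)$ is known below height $\ell$. For any two vertices $i,j$ we construct an almost orthonormal, bar invariant basis of the sum of the images of $F_i$ and $F_j$ in height $\ell$. These bases agree where they overlap. Almost orthonormality is a condition on pairs of vectors, so their union is almost orthonormal, and it is the basis we want.

Some ingredients have earlier models. The filtration in Section~\ref{sec:based} follows \cite[Chapter~27]{Lu94}, and for one vertex our construction is that of \cite[\S7]{Ka91}. Reduction to rank two is familiar for abstract crystals \cite{KMN92}, and reduction to real rank one was used for $\imath$canonical bases in \cite{BW18}. Tensor products are realized by adjoining vertices to a diagram in \cite{FL25, FH26}, among other places.

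\subsection{Applications}

The module $L(\mu)\otimes V_\theta(\la)$ decomposes according to a Littlewood-Richardson rule, and its integral form has a matching filtration (Theorem~\ref{thm:LR}). We also count the symmetric crystal by a formula of Weyl-Kac type (Theorem~\ref{thm:char}). The formula applies to all $\la$ if $i$ and $\theta i$ are never joined by a multiple edge, and to all regular $\la$ in general. In type A with $\la=0$ the character can be read from the bases in \cite{EK08, Pr23}.

\subsection{The organization}

Section~\ref{sec:EK} recalls the conjecture and the results we quote. Section~\ref{sec:based} introduces based modules and extends a basis by one height. Section~\ref{sec:tensor} treats tensor products. The conjecture is proved in Section~\ref{sec:proof}, and the applications are given in Section~\ref{sec:app}.

\section{The Enomoto-Kashiwara algebra}
\label{sec:EK}

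We fix notation here and state the conjecture, together with the known cases on which we rely.

\subsection{}
Let $I$ be a finite set and $(\cdot,\cdot)$ a symmetric form on $\bigoplus_{i\in I}\Z\al_i$ with
\[
d_i=(\al_i,\al_i)/2\in\Z_{>0},\qquad a_{ij}=(\al_i,\al_j)/d_i\in\Z_{\le0}\quad(i\ne j).
\]
Set $\K=\Q(q)$, $\A=\Q[q,q^{-1}]$ and $q_i=q^{d_i}$. Let $\Ao\subset\K$ be the ring of functions regular at $q=0$. A weight is a tuple $\mu=(\mu_i)\in\Z^I$, and it is dominant if all $\mu_i\ge0$.

The quantum group $\U$ has generators $e_i,f_i,t_i^{\pm1}$, with the conventions of \cite{Ka91}:
\[
t_if_j=q^{-(\al_i,\al_j)}f_jt_i,\quad
[e_i,f_j]=\delta_{i,j}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\quad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i .
\]
The divided powers $f_i^{(n)}=f_i^n/[n]_i^!$ generate an $\A$-form $\aA\U^-$ of $\U^-$. The bar involution fixes each $f_i$ and inverts $q$. For dominant $\mu$, the integrable module with highest weight vector $\eta$ of weight $\mu$ is $L(\mu)=\U^-/\sum_i\U^-f_i^{\mu_i+1}$, and $\aA L(\mu)=\aA\U^-\eta$. A subscript $J$ refers to the subdatum on $J\subset I$.

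\subsection{}
Let $\theta$ be an involution of $I$ preserving the form. Throughout, we assume that
\[
\theta i\neq i\qquad\text{for all }i\in I.
\]
The $\K$-algebra $\Bt$ is generated by $E_i,F_i$ and commuting invertible elements $T_i=T_{\theta i}$, for $i\in I$. The $E_i$ satisfy the quantum Serre relations, so do the $F_i$, and
\begin{gather}
T_iE_j=q^{(\al_i+\al_{\theta i},\al_j)}E_jT_i,\qquad
T_iF_j=q^{-(\al_i+\al_{\theta i},\al_j)}F_jT_i, \label{eq:T}\\
E_iF_j=q^{-(\al_i,\al_j)}F_jE_i+\delta_{i,j}+\delta_{\theta i,j}T_i. \label{eq:EF}
\end{gather}
We let $\U^-$ act on $\Bt$-modules through $f_i\mapsto F_i$.

Let $\la$ be dominant with $\la_{\theta i}=\la_i$. We recall the following from \cite{EK06} and \cite[\S2]{EK08}. There is a unique simple module $V_\theta(\la)=\U^-\phi_\la$ with $E_i\phi_\la=0$ and $T_i\phi_\la=q_i^{\la_i}\phi_\la$. It has a nondegenerate symmetric form with $(\phi_\la,\phi_\la)=1$ for which $E_i$ is adjoint to $F_i$. It has a bar involution $\ov{x\phi_\la}=\ov x\phi_\la$, for $x\in\U^-$. Put $\aA V_\theta(\la)=\aA\U^-\phi_\la$.

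Let $\Gamma=\N[I/\theta]$, and write $\ov\nu\in\Gamma$ for the image of $\nu\in\sum_i\N\al_i$. On $\Z\Gamma$ we have the height function $\hgt$ and the symmetric form
\[
\langle\ov\al_i,\ov\al_j\rangle=(\al_i+\al_{\theta i},\al_j).
\]
The module $V_\theta(\la)$ is $\Gamma$-graded, with $F_i$ of degree $\ov\al_i$. In degree $\beta$,
\begin{equation}\label{eq:type}
T_i\text{ acts by }q_i^{\tau_i(\beta)},\qquad\text{where }\tau_i(\beta)=\la_i-\langle\ov\al_i,\beta\rangle/d_i\in\Z .
\end{equation}

\subsection{}
Call $J\subset I$ \emph{admissible} if $\theta J=J$ or $\theta J\cap J=\emptyset$. Every subset with at most two elements is admissible.

\begin{definition}
Let $J$ be admissible. A \emph{$J$-module} is a $\Gamma$-graded $\K$-vector space $M$ with finite-dimensional components, together with the following data.
\begin{enumerate}
\item Operators $F_i,E_i,T_i$ $(i\in J)$ of degrees $\ov\al_i,-\ov\al_i,0$. They satisfy those relations of $\Bt$ whose indices lie in $J$, and \eqref{eq:type} holds for some integers $\la_i$.
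\item A symmetric bilinear form for which $E_i$ is adjoint to $F_i$ and distinct components are orthogonal.
\end{enumerate}
It is \emph{integral} if it is also given a graded anti-linear bar involution commuting with the $F_i$, and a graded $\aA\U^-_J$-submodule $\aA M$.
\end{definition}

The tuple $(\tau_i(\beta))_{i\in J}$ is the \emph{type} of a vector of degree $\beta$. The sum of the components of height $h$ is $M_h$. A vector is \emph{singular} if it is killed by all $E_i$ with $i\in J$.

For each type $\tau$ we define the \emph{standard module} $V_J(\tau)=\U_J^-\phi_\tau$, an integral $J$-module.
\begin{itemize}
\item If $\theta J\cap J=\emptyset$, it is $\U^-_J$, with $\phi_\tau=1$ and with $E_i$ acting as Kashiwara's operator $e_i'$.
\item If $\theta J=J$ and $\tau$ is dominant, it is the module $V_\theta(\tau)$ of the subdatum $J$.
\item If $\theta J=J$ and $\tau$ is not dominant, it is zero.
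\end{itemize}
Let $s,s'$ be homogeneous singular vectors of a $J$-module, where $s$ has type $\tau$ and $V_J(\tau)\ne0$. Moving each $E_i$ to the right by \eqref{eq:EF}, we get
\begin{equation}\label{eq:factor}
(xs,x's')=(x\phi_\tau,x'\phi_\tau)\,(s,s'),\qquad x,x'\in\U_J^-.
\end{equation}

\subsection{}
Since $\theta i\ne i$, we have $E_iF_i=q_i^{-2}F_iE_i+1$. So a vector of a $J$-module has, for $i\in J$, a unique expansion $u=\sum_nF_i^{(n)}u_n$ with $E_iu_n=0$. Set
\[
\tF_iu=\sum_{n\ge0}F_i^{(n+1)}u_n,\qquad \tE_iu=\sum_{n\ge1}F_i^{(n-1)}u_n .
\]
Then $\tE_i\tF_i=1$. From $E_iF_i^{(n)}u_n=q_i^{1-n}F_i^{(n-1)}u_n$ we obtain
\begin{equation}\label{eq:string}
(u,v)=\sum_n\gamma_n(u_n,v_n),\qquad
\gamma_n=\prod_{k=1}^n\frac{1-q_i^2}{1-q_i^{2k}}\in1+q\Ao .
\end{equation}

Let $L_\theta(\la)$ be the $\Ao$-span of all vectors $\tF_{i_1}\cdots\tF_{i_n}\phi_\la$, and let $B_\theta(\la)$ be the set of their classes modulo $qL_\theta(\la)$.

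\begin{conj}[\cite{EK06, EK08}]\label{conj:EK}
For all $i\in I$ the following hold.
\begin{enumerate}
\item $L_\theta(\la)$ is stable under $\tE_i$ and $\tF_i$, and $B_\theta(\la)$ is a basis of $L_\theta(\la)/qL_\theta(\la)$.
\item $\tF_iB_\theta(\la)\subset B_\theta(\la)$ and $\tE_iB_\theta(\la)\subset B_\theta(\la)\sqcup\{0\}$. If $b\in B_\theta(\la)$ and $\tE_ib\ne0$, then $\tF_i\tE_ib=b$.
\item The triple $(L_\theta(\la),\ov{L_\theta(\la)},\aA V_\theta(\la))$ is balanced: the intersection of its members maps bijectively onto $L_\theta(\la)/qL_\theta(\la)$.
\end{enumerate}
\end{conj}

The lift of $B_\theta(\la)$ provided by (3) is the global basis.

\begin{thm}[\cite{En09}]\label{thm:En}
Conjecture~\ref{conj:EK} holds if $\la=0$ and $d_i=1$ for all $i$.
\end{thm}

We use this theorem only when $|I|=2$.

\begin{rem}\label{rem:sub}
If $\theta J=J$, the components of $V_\theta(\la)$ with degrees in $\N[J/\theta]$ add up to $\U_J^-\phi_\la$. The form is nondegenerate on them, so this subspace is $V_J(\la)$ by \eqref{eq:factor}. Consequently the conjecture for an infinite set $I$ follows from the conjecture for finite sets.
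\end{rem}

\section{Based modules}
\label{sec:based}

In this section the conjecture is rephrased in terms of almost orthonormal bases. We then prove the extension statement which drives the induction.

\subsection{Definitions}

Order $\K$ by declaring $q$ positive and infinitesimal. A set $\G$ of vectors is \emph{almost orthonormal} if $(G,G')\in\delta_{G,G'}+q\Ao$ for all $G,G'\in\G$. Such a set is linearly independent, the form is positive definite on $\K\G$, and
\begin{equation}\label{eq:ball}
\Ao\G=\{u\in\K\G\mid(u,u)\in\Ao\}.
\end{equation}
Indeed, if the coefficients of $u$ lie in $\Ao$, then $(u,u)$ is congruent to the sum of their squares modulo $q\Ao$.

A bar invariant Laurent polynomial is determined by its terms of degree $\le0$, and these can be prescribed freely. This gives the next lemma.

\begin{lem}\label{lem:rigid}
Let $\G$ be a linearly independent set of bar invariant vectors.
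\begin{enumerate}
\item A bar invariant vector in $\A\G\cap\Ao\G$ lies in $\Q\G$. If it is congruent to $G\in\G$ modulo $q\Ao\G$, it equals $G$.
\item For $u\in\K\G$ there is a unique bar invariant $u'\in\A\G$ with $u-u'\in q\Ao\G$.
\end{enumerate}
\end{lem}

\begin{definition}\label{def:based}
An integral $J$-module $M$ is \emph{based below $\ell$} if it is given a homogeneous $\A$-basis $\B$ of $\aA M_{<\ell}$, spanning $M_{<\ell}$ over $\K$, such that
\begin{enumerate}
\item $\B$ is almost orthonormal and consists of bar invariant vectors;
\item $\tF_ib\in\B+q\Ao\B$ for all $i\in J$ and all $b\in\B$ of height $<\ell-1$.
\end{enumerate}
For $\ell=\infty$ we say that $M$ is \emph{based}. We write $\cL=\Ao\B$.
\end{definition}

Let $M$ be based. By \eqref{eq:string}, \eqref{eq:ball} and positivity, a vector $u$ lies in $\cL$ exactly when all $u_n$ do. Hence $\tE_i$ and $\tF_i$ preserve $\cL$, and \eqref{eq:string} gives
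\begin{equation}\label{eq:adj}
(\tF_iu,v)\equiv(u,\tE_iv)\mod q\Ao,\qquad u,v\in\cL .
\end{equation}
Modulo $q\cL$, therefore, $\tF_i$ maps $\B$ injectively to itself, while $\tE_i$ inverts this map on its image and kills the remaining elements of $\B$. Let $\varepsilon_i(b)$ be the largest $n$ with $\tE_i^nb\notin q\cL$.

\subsection{A reformulation}

A nonzero standard module $V_J(\tau)$ is \emph{good} if it is based, $\phi_\tau\in\B$, and every other element of $\B$ is congruent modulo $q\cL$ to some $\tF_ib$ with $i\in J$, $b\in\B$. An admissible set $J$ is \emph{good} if all its nonzero standard modules are good. Kashiwara's theorems on $\U_J^-$ \cite[Theorems~4 and~6, \S5.1, \S7.3]{Ka91} say that
\begin{equation}\label{eq:Ka}
J\text{ is good whenever }\theta J\cap J=\emptyset .
\end{equation}

\begin{lem}\label{lem:equiv}
Conjecture~\ref{conj:EK} holds for $V_\theta(\la)$ if and only if $V_\theta(\la)$ is good. In this case $\B$ is the global basis.
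\end{lem}

\begin{proof}
Write $L=L_\theta(\la)$ and $V=V_\theta(\la)$. If $V$ is good, then $L=\cL$ by Nakayama's lemma, and $B_\theta(\la)$ is the image of $\B$. Parts (1) and (2) of the conjecture were observed after Definition~\ref{def:based}. Part (3) holds because $\cL\cap\ov\cL\cap\aA V=\Q\B$.

Conversely, assume the conjecture and let $\B$ be the global basis. It is homogeneous. It is an $\A$-basis of $\aA V$ and an $\Ao$-basis of $L$, as for any balanced triple \cite[\S7.1]{Ka91}. Bar invariant monomials span $\aA V$. So for $b\in\B$ the vector $(b-\ov b)/(q-q^{-1})$ lies in $\aA V\cap qL\cap\ov L=0$, and $b$ is bar invariant.

It remains to prove almost orthonormality, which we do by induction on the height $h$. If $u\in L$, then $u_n=(1-\tF_i\tE_i)\tE_i^nu\in L$. Thus \eqref{eq:string} and the induction hypothesis give \eqref{eq:adj} for $u\in L_{h-1}$ and $v\in L_h$. As $L_h=\sum_i\tF_iL_{h-1}$, the form takes values in $\Ao$ on $L_h$. For $b,b'\in B_\theta(\la)$ of heights $h-1$ and $h$, its reduction satisfies $(\tF_ib,b')=(b,\tE_ib')=\delta_{\tF_ib,b'}$.
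\end{proof}

\subsection{Extension by one height}

For an integral $J$-module $M$ put
\[
M[h]=\U^-_JM_{\le h},\qquad \aA M[h]=\aA\U_J^-\cdot\aA M_{\le h}.
\]
In particular $\aA M[\ell-1]_\ell=\sum_{i\in J,\,n\ge1}F_i^{(n)}\,\aA M_{\ell-n}$.

\begin{definition}
$M$ has the \emph{Weyl property} if, for every homogeneous $v\in\aA M$, of height $h$ and type $\tau$, and every $x\in\aA\U_J^-$,
\[
x\phi_\tau=0\quad\Longrightarrow\quad xv\in\aA M[h-1].
\]
\end{definition}

The condition is empty if $\theta J\cap J=\emptyset$. If $V_J(\tau)=0$, it says that $v\in\aA M[h-1]$.

\begin{prop}\label{prop:ext}
Let $J$ be good, and let $M$ be an integral $J$-module which is based below $\ell$, where $1\le\ell<\infty$. Assume that
\begin{center}
{\rm(a)} $M$ has the Weyl property, \quad or \quad {\rm(b)} $M$ is based in all heights.
\end{center}
Then $\aA M[\ell-1]_\ell$ has an almost orthonormal $\A$-basis $\G^J_\ell$ of homogeneous bar invariant vectors, such that the vectors $\tF_ib$ $(i\in J,\ b\in\B_{\ell-1})$ lie in $\Ao\G^J_\ell$ and
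\begin{equation}\label{eq:cong}
\{\tF_ib\mid i\in J,\ b\in\B_{\ell-1}\}=\G^J_\ell\quad\text{modulo }q\Ao\G_\ell^J .
\end{equation}
\end{prop}

Two consequences will be used already in the proof. By Nakayama's lemma,
\begin{equation}\label{eq:lattice}
\Ao\G_\ell^J=\sum_{i\in J}\tF_i\cL_{\ell-1}.
\end{equation}
Together with Lemma~\ref{lem:rigid}(1), this shows that
\begin{equation}\label{eq:subset}
\G^J_\ell\subset\B_\ell\quad\text{if $M$ is based below }\ell+1 .
\end{equation}

\begin{proof}
We use induction on $\ell$, and assume that the construction below has been carried out in all smaller heights. Set $\G_0^J=\emptyset$.

\smallskip
\emph{Step 1: singular vectors.}
For $h<\ell$ we have $\G_h^J\subset\B_h$ by \eqref{eq:subset}. Put $\B^\hi_h=\B_h\setminus\G^J_h$. For $b\in\B_h^\hi$, let $s_b$ be the projection of $b$ to the orthogonal complement of $\K\G_h^J=M[h-1]_h$ in $M_h$. It is homogeneous, and it is singular because the form on $M_{h-1}$ is nondegenerate. Almost orthonormality gives $b-s_b\in q\Ao\G_h^J$. Hence the $s_b$ are almost orthonormal, and
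\begin{equation}\label{eq:gen}
M[h]=\sum_{b\in\B^\hi_{\le h}}\U_J^-s_b,\qquad
\aA M[h]=\aA M[h-1]+\sum_{b\in\B_h^\hi}\aA\U_J^-\,b .
\end{equation}

Let $\tau$ be the type of $b\in\B_h^\hi$. We check that $V_J(\tau)\ne0$; only the case $\theta J=J$ matters. Under (a), the alternative would give $b\in\aA M[h-1]$, which is false. Under (b), the vector $u=F_is_b-F_{\theta i}s_b$ satisfies
\[
0\le(u,u)=2(1-q_i^{\tau_i})(s_b,s_b),
\]
so $\tau_i\ge0$ for every $i\in J$. Now \eqref{eq:factor} and \eqref{eq:gen} show that $\U_J^-s_b$ is orthogonal to $M[h-1]$.

\smallskip
In the next two steps we construct, for $h=0,\dots,\ell-1$ in turn, an almost orthonormal $\A$-basis $\G(h)$ of $\aA M[h]_\ell$ consisting of homogeneous bar invariant vectors. We start from $\G(-1)=\emptyset$. Suppose $\G(h-1)$ is known, and let $b\in\B^\hi_h$ have type $\tau$.

\smallskip
\emph{Step 2: relations.}
Let $x\in\aA\U^-_J$ be $\Gamma$-homogeneous with $x\phi_\tau=0$. We claim that
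\begin{equation}\label{eq:rel}
xs_b=0\ \text{ if }\hgt x\le\ell-h,\qquad\quad
xb\in\aA M[h-1]\ \text{ if }\hgt x=\ell-h .
\end{equation}
By \eqref{eq:factor}, $(xs_b,xs_b)=0$. If $\hgt x<\ell-h$, this forces $xs_b=0$. So let $\hgt x=\ell-h$, and note that $xb-xs_b\in M[h-1]_\ell=\K\G(h-1)$.

Under (a), the second claim is the Weyl property. It puts $xs_b$ in $\K\G(h-1)$, where the form is definite. Hence $xs_b=0$.

Under (b), the form is definite on all of $M$. So $xs_b=0$, and $xb\in\K\G(h-1)\cap\aA M$. By \eqref{eq:ball} and Lemma~\ref{lem:rigid}(1) we have $\G(h-1)\subset\Q\B$. Hence the intersection equals $\A\G(h-1)$, and \eqref{eq:rel} is proved.

Thus $\iota_b(x\phi_\tau)=xs_b$ defines a linear map $\iota_b:V_J(\tau)_{\le\ell-h}\to M$. Within this range of heights it commutes with $E_i$ and $F_i$, and therefore with $\tF_i$.

\smallskip
\emph{Step 3: leading terms.}
Let $g$ be an element of height $\ell-h$ in the basis of the good module $V_J(\tau)$. Choose a homogeneous $x_g\in\aA\U_J^-$ with $x_g\phi_\tau=g$. Replacing it by $(x_g+\ov{x_g})/2$, we make it bar invariant. The vector $x_gb$ is then integral and bar invariant, and
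\[
x_gb\in\iota_b(g)+\K\G(h-1).
\]
By Lemma~\ref{lem:rigid}(2) we can subtract a bar invariant element of $\A\G(h-1)$ to obtain a vector
\begin{equation}\label{eq:Gbg}
G(b,g)\in\iota_b(g)+q\Ao\G(h-1).
\end{equation}
Let $\G(h)$ consist of $\G(h-1)$ and all these vectors. By \eqref{eq:factor} the $\iota_b(g)$ are almost orthonormal, and they are orthogonal to $\G(h-1)$. So $\G(h)$ is almost orthonormal.

An element of $\aA\U_J^-$ of height $\ell-h$ is an $\A$-combination of the $x_g$ plus an element killing $\phi_\tau$. Hence \eqref{eq:gen} and \eqref{eq:rel} show that $\G(h)$ spans $\aA M[h]_\ell$ over $\A$.

\smallskip
\emph{Step 4: the operators $\tF_i$.}
Put $\G_\ell^J=\G(\ell-1)$. By \eqref{eq:Gbg}, the vectors $\iota_b(g)$ of height $\ell$ form a basis of $\Ao\G_\ell^J$ which agrees with $\G^J_\ell$ modulo $q$. In the same way the vectors $\iota_b(g)$ of height $\ell-1$, now including the $s_b$ with $b\in\B^\hi_{\ell-1}$, form a basis of $\cL_{\ell-1}$ which agrees with $\B_{\ell-1}$ modulo $q$. We have $\tF_i\iota_b(g)=\iota_b(\tF_ig)$. The remaining assertions now follow from the goodness of the standard modules.
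\end{proof}

\begin{cor}\label{cor:filt}
Let $J$ be good and $M$ a based $J$-module. Let $\B^\hi$ be the set of $b\in\B$ with $\varepsilon_i(b)=0$ for all $i\in J$, and let $\tau(b)$ denote the type of $b$.
\begin{enumerate}
\item $M\cong\bigoplus_{b\in\B^\hi}V_J(\tau(b))$, where each summand is nonzero and starts in the degree of $b$.
\item Each $\aA M[h]$ is spanned by a subset of $\B$. As an $\aA\U_J^-$-module, the quotient $\aA M[h]/\aA M[h-1]$ is isomorphic to $\bigoplus_{b\in\B^\hi_h}\aA V_J(\tau(b))$.
\item $M$ has the Weyl property.
\end{enumerate}
\end{cor}

\begin{proof}
Run the preceding proof under (b) for every $\ell$. By \eqref{eq:cong} and \eqref{eq:subset}, the two meanings of $\B^\hi$ agree, and $\B$ consists of $\B^\hi$ and the $G(b,g)$. The maps $\iota_b$ give (1), and Step 3 gives (2).

For (3), it suffices to take $v\in\B_h$. If $v\in\G_h^J$, then $v\in\aA M[h-1]$. If $v\in\B_h^\hi$, then $\phi_{\tau(v)}\ne0$ by Step 1. Its annihilator is then spanned by homogeneous elements of positive height, and \eqref{eq:rel} applies.
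\end{proof}

The next corollary does not assume that $J$ is good.

\begin{cor}\label{cor:top}
Let $\theta J=J$, and let $M$ be a based $J$-module. Suppose that $b_0\in\B_0$ has dominant type $\tau$ and $(b_0,b_0)=1$. Then $V_J(\tau)$ is good.
\end{cor}

\begin{proof}
The form is definite on $N=\U_J^-b_0$, so $N\cong V_J(\tau)$ by \eqref{eq:factor}. Give $N$ the $\A$-form $\aA N=\aA\U_J^-b_0$. It is based below $1$. Suppose it is based below $\ell$, with a basis contained in $\B$.

For $i\in J$, apply Proposition~\ref{prop:ext}(a) to $N$ as an $\{i\}$-module. The vectors of $\G_\ell^{\{i\}}$ are bar invariant and lie in $\aA M$. By \eqref{eq:cong} and \eqref{eq:lattice} they are congruent to elements of $\B$ modulo $q\cL$. Hence they belong to $\B$. The union of the sets $\G_\ell^{\{i\}}$ spans $\aA N_\ell$, so $N$ is based below $\ell+1$. Every new basis vector is congruent to some $\tF_ib$.
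\end{proof}

\section{Divided powers and tensor products}
\label{sec:tensor}

\subsection{}
Throughout this section $\theta J=J$, and $M$ is a based $J$-module with basis $\B$. Let $L=L_J(\mu)$ with $\mu$ dominant. It is $\Gamma$-graded, with $\eta$ placed in any chosen degree. Let $\mathbf C$ be its global basis, with Kashiwara operators $\tilde f_i$ and string lengths $\varphi_i$. We prove the following counterpart of \cite[Theorem~6.15]{BW21}.

\begin{thm}\label{thm:tensor}
The space $L\otimes M$ is a based $J$-module with $\A$-form $\aA L\otimes_\A\aA M$. Its basis consists of vectors
\begin{equation}\label{eq:diamond}
c\diamondsuit b\in c\otimes b+\sum_{\hgt c'<\hgt c,\ b'\in\B}q\Q[q]\;c'\otimes b',\qquad c\in\mathbf C,\ b\in\B .
\end{equation}
Modulo $q$ we have
\begin{equation}\label{eq:rule}
\tF_i(c\otimes b)\equiv
\begin{cases}
\tilde f_ic\otimes b&\text{if }\varphi_i(c)>\varepsilon_i(b),\\
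c\otimes\tF_ib&\text{if }\varphi_i(c)\le\varepsilon_i(b).
\end{cases}
\end{equation}
\end{thm}

\subsection{The coaction}

We extend Kashiwara's coaction on the $q$-boson algebra \cite[\S3.4]{Ka91} by setting
\begin{equation}\label{eq:coact}
\begin{gathered}
F_i\mapsto f_i\otimes1+t_i\otimes F_i,\qquad T_i\mapsto t_it_{\theta i}\otimes T_i,\\
E_i\mapsto(q_i^{-1}-q_i)\,t_ie_i\otimes1+t_i\otimes E_i .
\end{gathered}
\end{equation}
The relations \eqref{eq:T} are preserved. In the image of $E_iF_j-q^{-(\al_i,\al_j)}F_jE_i$ the mixed terms cancel, and what remains is
\[
\delta_{i,j}(1-t_i^2)\otimes1+t_it_j\otimes(\delta_{i,j}+\delta_{\theta i,j}T_i)
=\delta_{i,j}+\delta_{\theta i,j}\,t_it_{\theta i}\otimes T_i .
\]
So \eqref{eq:EF} is preserved. The Serre relations for the $F_i$ hold because their images are given by the coproduct.

By \cite[\S2.5, \S5.1]{Ka91}, $L$ has a symmetric form with $(\eta,\eta)=1$ for which $f_i$ is adjoint to $q_i^{-1}t_ie_i$ and $\mathbf C$ is almost orthonormal. Multiply this form by $\prod_i(1-q_i^2)^{n_i}$ on the span of the monomials containing each $f_i$ exactly $n_i$ times. Then $f_i$ is adjoint to $(q_i^{-1}-q_i)t_ie_i$, and $\mathbf C$ is still almost orthonormal.

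For the product form on $L\otimes M$, the set $\mathbf C\otimes\B$ is almost orthonormal and $E_i$ is adjoint to $F_i$. Adjointness gives the Serre relations for the $E_i$. Thus $L\otimes M$ is a $J$-module.

\subsection{Generation by divided powers}

The two summands of the image of $F_i$ commute up to $q_i^{2}$. By the $q$-binomial theorem,
\begin{equation}\label{eq:DP}
F_i^{(n)}\mapsto\sum_{a=0}^nq_i^{-a(n-a)}f_i^{(a)}t_i^{n-a}\otimes F_i^{(n-a)} .
\end{equation}
Compare the $\imath$divided powers in \cite[\S5.5.1]{BW21}. In particular $\aA L\otimes_\A\aA M$ is stable under $\aA\U_J^-$. The next lemma and its proof follow \cite[Lemma~6.3]{BW21}. Let $Z$ be the Verma module of $\U_J$ with highest weight $\mu$, whose generator we also call $\eta$.

\begin{lem}\label{lem:gen}
Let $u$ be a weight vector of $L$ or $Z$. For $x\in\aA\U_J^-$ of height $n$ and $m\in\aA M$, we have
\begin{equation}\label{eq:lead}
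x(u\otimes m)\in xu\otimes m+(\aA\U_J^-)_{<n}\,u\otimes\aA M .
\end{equation}
Consequently $\aA\U_J^-(u\otimes\aA M)=(\aA\U_J^-u)\otimes\aA M$, and the same holds over $\K$.
\end{lem}

\begin{proof}
For a product $x$ of divided powers, \eqref{eq:lead} follows from \eqref{eq:DP}, and such products span. By induction on $n$, \eqref{eq:lead} shows that $xu\otimes m\in\aA\U_J^-(u\otimes\aA M)$. It also gives the opposite inclusion.
\end{proof}

\begin{prop}\label{prop:bar}
There is a unique anti-linear involution of $L\otimes M$ with
\begin{equation}\label{eq:bar}
\ov{x(\eta\otimes m)}=\ov x(\eta\otimes\ov m),\qquad x\in\U_J^-,\ m\in M .
\end{equation}
It commutes with the $F_i$ and preserves $\aA L\otimes_\A\aA M$.
\end{prop}

\begin{proof}
By \eqref{eq:lead}, the map $\U^-_J\otimes M\to Z\otimes M$, $x\otimes m\mapsto x(\eta\otimes m)$, is bijective. So \eqref{eq:bar} defines an involution of $Z\otimes M$ commuting with the $F_i$. By Lemma~\ref{lem:gen}, the kernel of $Z\otimes M\to L\otimes M$ is generated over $\U_J^-$ by the vectors $f_i^{\mu_i+1}\eta\otimes m$.

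The operator $R=1\otimes F_i$ commutes with the action of $F_i$ on $Z\otimes M$, and
\[
f_i^{k+1}\eta\otimes m=(F_i-q_i^{\mu_i-2k}R)(f_i^k\eta\otimes m).
\]
Hence
\[
f_i^{\mu_i+1}\eta\otimes m=\prod_{k=0}^{\mu_i}\big(F_i-q_i^{\mu_i-2k}R\big)\,(\eta\otimes m).
\]
As a polynomial in $F_i$ and $R$, this product has bar invariant coefficients. So the involution sends $f_i^{\mu_i+1}\eta\otimes m$ to $f_i^{\mu_i+1}\eta\otimes\ov m$, and it descends to $L\otimes M$. Uniqueness and integrality follow from Lemma~\ref{lem:gen} with $u=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
For $c\in\mathbf C$ choose a homogeneous bar invariant $x_c\in\aA\U_J^-$ with $x_c\eta=c$. For $b\in\B$ the vector $x_c(\eta\otimes b)$ is integral and bar invariant. By \eqref{eq:lead} it equals $c\otimes b$ plus an $\A$-combination of vectors $c'\otimes b'$ with $\hgt c'<\hgt c$.

By induction on $\hgt c$, the vectors $c'\diamondsuit b'$ with $\hgt c'<\hgt c$ are already defined. They have the same $\A$-span and the same $\Ao$-span as these $c'\otimes b'$. Lemma~\ref{lem:rigid}(2) corrects $x_c(\eta\otimes b)$ to a bar invariant vector of the form \eqref{eq:diamond}. The vectors so obtained form an almost orthonormal $\A$-basis of $\aA L\otimes_\A\aA M$.

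The rule \eqref{eq:rule} involves only $E_i$ and $F_i$. For these operators $M$ is a $q$-boson module with a crystal basis, by the discussion after Definition~\ref{def:based}. So \eqref{eq:rule} is Kashiwara's rule for the tensor product of an integrable $\U_q(\mathfrak{sl}_2)$-module and a $q$-boson module \cite[\S3.5]{Ka91}. (It is the $q$-adic limit of \cite[Theorem~1]{Ka91} as the highest weight of the second factor tends to infinity.) This gives condition (2) of Definition~\ref{def:based}.
\end{proof}

\section{Symmetric crystals and global bases}
\label{sec:proof}

\subsection{}
We come to the main result. Let ${}_\Z V_\theta(\la)$ be the $\Z[q,q^{-1}]$-span of all products of divided powers applied to $\phi_\la$.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:EK} holds for every symmetrizable Cartan datum, every involution $\theta$ without fixed vertices, and every $\theta$-invariant dominant $\la$. Moreover, the global basis $\B$ has the following properties.
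\begin{enumerate}
\item It is almost orthonormal, and it is a $\Z[q,q^{-1}]$-basis of ${}_\Z V_\theta(\la)$.
\item For $i\in I$ and $n\ge0$, the $b\in\B$ with $\varepsilon_i(b)\ge n$ form a basis of $F_i^nV_\theta(\la)$.
\end{enumerate}
\end{thm}

Write $V=V_\theta(\la)$. We first verify the hypotheses of Proposition~\ref{prop:ext} for subsets with at most two elements.

\subsection{Two vertices}

\begin{lem}\label{lem:two}
Every $J\subset I$ with $|J|\le2$ is good.
\end{lem}

\begin{proof}
In view of \eqref{eq:Ka} we may take $J=\{i,\theta i\}$. Since $d_i=d_{\theta i}$, the relations for $J$ are those of a symmetric datum with $q$ replaced by $q_i$. So $V_J(0)$ is good by Theorem~\ref{thm:En} and Lemma~\ref{lem:equiv}.

Let $\tau$ be a dominant type. Take $\mu_i=\tau_i$ and $\mu_{\theta i}=0$. By Theorem~\ref{thm:tensor}, $L_J(\mu)\otimes V_J(0)$ is based. Its basis contains $\eta\otimes\phi_0$, which has type $\tau$. Hence $V_J(\tau)$ is good by Corollary~\ref{cor:top}.
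\end{proof}

\subsection{The Weyl property}

\begin{prop}\label{prop:Weyl}
For $J=\{i,\theta i\}$, the integral $J$-module $V$ has the Weyl property.
\end{prop}

\begin{proof}
Say that an $\A$-submodule of $\aA V$ is \emph{covered} if it equals $\psi(\aA M)$, where $M$ is a based $J$-module and $\psi:M\to V$ is a degree preserving $\U_J^-$-linear map commuting with $T_i$. By Remark~\ref{rem:sub} and Lemma~\ref{lem:two}, $\aA\U^-_J\phi_\la$ is covered. We claim that
\begin{equation}\label{eq:cover}
P\text{ is covered}\quad\Longrightarrow\quad\aA\U_J^-F_k^{(n)}P\text{ is covered},\qquad k\notin J,\ n\ge1 .
\end{equation}

Let $P=\psi(\aA M)$, and put $\mu_j=-na_{jk}\ge0$ for $j\in J$. The adjoint action of the Hopf algebra $\U$ restricts to an action of $\U_J^-$ on $\U^-$, with
\[
(\ad f_j)z=f_jz-t_jzt_j^{-1}f_j .
\]
The Serre relation reads $(\ad f_j)^{1-a_{jk}}f_k=0$. By the twisted Leibniz rule it implies $(\ad f_j)^{\mu_j+1}f_k^{(n)}=0$. So there is a $\U_J^-$-linear map
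\[
\zeta:L_J(\mu)\longrightarrow\U^-,\qquad\eta\mapsto f_k^{(n)},
\]
and it satisfies $\zeta(t_ju)=t_j\zeta(u)t_j^{-1}$. Place $\eta$ in degree $n\ov\al_k$, and define
\[
\psi':L_J(\mu)\otimes M\longrightarrow V,\qquad u\otimes m\mapsto\zeta(u)\psi(m).
\]
This map preserves degrees and commutes with $T_i$. It is $\U^-_J$-linear for the action \eqref{eq:coact}, because
\[
F_j\,\zeta(u)\psi(m)=\zeta(f_ju)\psi(m)+\zeta(t_ju)\psi(F_jm).
\]
Its source is based by Theorem~\ref{thm:tensor}. By Lemma~\ref{lem:gen}, the image of the $\A$-form is $\aA\U^-_J\psi'(\eta\otimes\aA M)=\aA\U_J^-F_k^{(n)}P$. This proves \eqref{eq:cover}.

It follows that $\aA V$ is a sum of covered submodules. A homogeneous $v\in\aA V$, of height $h$ and type $\tau$, is therefore a sum of vectors $\psi(m)$, where each $m$ lies in the $\A$-form of a based $J$-module $M$ and has height $h$ and type $\tau$. Let $x\in\aA\U^-_J$ kill $\phi_\tau$. By Lemma~\ref{lem:two} and Corollary~\ref{cor:filt}(3), each $xm$ lies in $\aA M[h-1]$. Hence $xv\in\aA V[h-1]$.
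\end{proof}

\subsection{Assembling the basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $I$-module $V$ is based below $1$, with basis $\{\phi_\la\}$. Suppose it is based below $\ell$. By Lemma~\ref{lem:two} and Proposition~\ref{prop:Weyl}, Proposition~\ref{prop:ext}(a) applies to every nonempty $J$ with $|J|\le2$. We obtain sets $\G^J=\G^J_\ell$. We claim that
\begin{equation}\label{eq:glue}
\G^{\{i\}}\subset\G^{\{i,j\}}\qquad\text{for all }i\ne j .
\end{equation}

Let $G\in\G^{\{i\}}$. It is bar invariant and lies in $\sum_{n\ge1}F_i^{(n)}\aA V_{\ell-n}\subset\A\G^{\{i,j\}}$. By \eqref{eq:lattice} we have $\Ao\G^{\{i\}}\subset\Ao\G^{\{i,j\}}$. Applying \eqref{eq:cong} to both sets, we find $b\in\B_{\ell-1}$ and $G'\in\G^{\{i,j\}}$ with
\[
G\equiv\tF_ib\equiv G'\mod q\Ao\G^{\{i,j\}} .
\]
Lemma~\ref{lem:rigid}(1) gives $G=G'$, which proves \eqref{eq:glue}.

Define $\B_\ell=\bigcup_{i\in I}\G^{\{i\}}$. By \eqref{eq:glue}, any two elements of $\B_\ell$ lie in a common almost orthonormal set. So $\B_\ell$ is almost orthonormal, and in particular linearly independent. Its $\A$-span is
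\[
\sum_{i\in I}\sum_{n\ge1}F_i^{(n)}\,\aA V_{\ell-n}=\aA V_\ell .
\]
By \eqref{eq:cong}, it agrees modulo $q\Ao\B_\ell$ with the set of all $\tF_ib$, for $i\in I$ and $b\in\B_{\ell-1}$. Thus $V$ is based below $\ell+1$. By induction $V$ is good, and the conjecture follows from Lemma~\ref{lem:equiv}.

For (2), take $J=\{i\}$ in the proof of Proposition~\ref{prop:ext}. For $b\in\B^\hi_h$, the vector $G(b,g)$ of height $\ell$ is congruent to $\tF_i^{\ell-h}b$, so it has $\varepsilon_i=\ell-h$. For $1\le n\le\ell$, the set $\G(\ell-n)$ spans $F_i^nV_{\ell-n}$.

For (1), note that $[n]_i^!$ is a unit in $\Z((q))$. By \eqref{eq:EF}, the form on ${}_\Z V$ therefore takes values in $\Z((q))$. The Gram matrix of a finite almost orthonormal set $\G\subset{}_\Z V$ is invertible over $\Z[[q]]$. So the orthogonal projection of a vector of ${}_\Z V$ to $\K\G$ has coordinates in $\Z((q))$.

Apply this in Step 3 for $J=\{i\}$, where $x_g=f_i^{(\ell-h)}$. The vector $x_gb-\iota_b(g)$ is the projection of $x_gb$ to $\K\G(h-1)$, so the correction has coefficients in $\Z[q,q^{-1}]$. By induction on $\ell$ and $h$ we get $\B\subset{}_\Z V$. Finally, taking $\G=\B_\ell$ shows that the coordinates of any vector of ${}_\Z V$ lie in $\Z((q))\cap\A=\Z[q,q^{-1}]$.
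\end{proof}

\begin{rem}
The type D module of Kashiwara and Miemietz \cite{KM07} is generated by two vectors $\phi_\pm$ which span its singular vectors and satisfy $T_i\phi_\pm=\phi_\mp$. Write $I=I_+\sqcup\theta I_+$. This module is $V_\theta(0)\otimes\K[z]/(z^2-1)$, where $E_i,F_i$ are multiplied by $z$ for $i\notin I_+$, and every $T_i$ is multiplied by $z$. So it also has crystal and global bases in every symmetrizable type, given by $\B\otimes\{1,z\}$.
\end{rem}

\section{Decomposition and character formulas}
\label{sec:app}

Every admissible subset is now known to be good, so Corollary~\ref{cor:filt} applies to all based modules. We draw two consequences.

\subsection{A Littlewood-Richardson rule}

\begin{thm}\label{thm:LR}
Let $\mu$ be dominant. For $b\in B_\theta(\la)$ of degree $\beta$, define the weight $\la^b$ by $\la^b_i=\mu_i+\mu_{\theta i}+\tau_i(\beta)$. Then
\[
L(\mu)\otimes V_\theta(\la)\cong\bigoplus_{\substack{b\in B_\theta(\la)\\ \varepsilon_i(b)\le\mu_i\text{ for all }i}}V_\theta(\la^b).
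\]
The $\aA\U^-$-module $\aA L(\mu)\otimes_\A\aA V_\theta(\la)$ has an increasing filtration, compatible with its canonical basis, whose associated graded module is the sum of the corresponding $\aA V_\theta(\la^b)$.
\end{thm}

\begin{proof}
The tensor product is based by Theorems~\ref{thm:tensor} and~\ref{thm:main}. By \eqref{eq:rule}, the class of $c\otimes b$ lies outside the images of all $\tF_i$ exactly when $c=\eta$ and $\varepsilon_i(b)\le\mu_i$ for all $i$. The type of $\eta\otimes b$ is $\la^b$. Now apply Corollary~\ref{cor:filt} with $J=I$.
\end{proof}

\subsection{The character formula}

Put $m_i=-a_{i,\theta i}$, so that $\langle\ov\al_i,\ov\al_i\rangle=(2-m_i)d_i$. Call $\ov\al_i$ \emph{real} if $m_i\le1$. The integers $2\langle\ov\al_i,\ov\al_j\rangle/\langle\ov\al_i,\ov\al_i\rangle$, for real $\ov\al_i$ and $\ov\al_j$, form a generalized Cartan matrix. Let $W_\theta$ be its Weyl group.

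Enlarge $\Q\Gamma$ by a vector $\Lambda$ with
\[
\langle\Lambda,\ov\al_i\rangle=d_i\la_i+\tfrac12\langle\ov\al_i,\ov\al_i\rangle\qquad(i\in I).
\]
The group $W_\theta$ acts through the reflections $s_i$ in the real $\ov\al_i$. Set $w\cdot\beta=\Lambda-w(\Lambda-\beta)$. Explicitly,
\begin{equation}\label{eq:dot}
s_i\cdot\beta=\beta+\Big(\frac{2\tau_i(\beta)}{2-m_i}+1\Big)\ov\al_i .
\end{equation}
Write $\ch M=\sum_\beta\dim M_\beta\,X^\beta$ for a $\Gamma$-graded space $M$. If $\Phi^+$ is the set of positive roots of the original Kac-Moody algebra, then $\ch\U^-=\prod_{\al\in\Phi^+}(1-X^{\ov\al})^{-\mult\al}$.

\begin{thm}\label{thm:char}
Assume that $\la_i>0$ whenever $m_i\ge2$. Then
\[
\sum_{b\in B_\theta(\la)}X^{\deg b}=\ch V_\theta(\la)
=\frac{\sum_{w\in W_\theta}(-1)^{l(w)}X^{w\cdot0}}{\prod_{\al\in\Phi^+}(1-X^{\ov\al})^{\mult\al}} .
\]
\end{thm}

We follow Kac's proof of the character formula \cite[\S10.4]{Kac90}. Write
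\[
\ch V_\theta(\la)/\ch\U^-=\sum_{\beta\in\Gamma}n_\beta X^\beta,\qquad
c_\la(\beta)=\langle\Lambda,\beta\rangle-\tfrac12\langle\beta,\beta\rangle ,
\]
and put $n_\beta=0$ for $\beta\notin\Gamma$. The next two lemmas hold for every $\theta$-invariant dominant $\la$.

\begin{lem}\label{lem:Cas}
If $n_\beta\ne0$, then $c_\la(\beta)=0$.
\end{lem}

\begin{proof}
For Kashiwara's form on $\U^-$, the anti-involution $*$ fixing the $f_i$ is an isometry \cite[\S5.2]{Ka91}. The operators $e'_i$ and $e_i^*=*e'_i*$ are adjoint to left and right multiplication by $f_i$. For $x\in\U^-$ of weight $-\nu$, the relations of $\Bt$ give
\begin{equation}\label{eq:Ex}
E_ix=q^{-(\al_i,\nu)}xE_i+e_i'(x)+q^{-(\al_i,\nu-\al_{\theta i})}e^*_{\theta i}(x)T_i .
\end{equation}
Let $\dagger$ be the anti-involution of $\Bt$ which exchanges $E_i$ with $F_i$ and fixes $T_i$. Choose dual bases $(x_r)$, $(y_r)$ of each weight space $\U^-_{-\nu}$. Define scalars by $\kappa_0=1$ and $\kappa_{\nu+\al_i}=-q^{-(\al_i,\nu)}\kappa_\nu$. The sum
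\[
\Omega=\sum_\nu\kappa_\nu\sum_rx_r^*\,y_r^\dagger
\]
acts on any $\Gamma$-graded $\Bt$-module. It preserves degrees and fixes singular vectors.

Expand $E_i\Omega$ by \eqref{eq:Ex}, and use
\[
\sum e_i^*(x_r)\otimes y_r=\sum x_r\otimes y_rf_i,\qquad
\sum e'_{\theta i}(x_r)\otimes y_r=\sum x_r\otimes f_{\theta i}y_r,
\]
where the sums run over all weights. The contributions of the first two terms of \eqref{eq:Ex} cancel by the definition of $\kappa$. The third term gives
\[
E_i\Omega=-\sum_{\nu,r}\kappa_\nu\,q^{-(\al_i+\al_{\theta i},\nu)}x_r^*T_iy_r^\dagger E_{\theta i}=-\Omega T_iE_{\theta i}.
\]
For each $\nu$, the inner sum in $\Omega$ is fixed by $\dagger$. Applying $\dagger$ to the computation, we get $\Omega F_i=-F_{\theta i}T_i\Omega$, and so $\Omega^2F_i=F_iT_i^2\Omega^2$. Thus, on a module generated by a singular vector of type $\la$ and degree $0$, the operator $\Omega^2$ acts in degree $\beta$ by $q^{2c_\la(\beta)}$. If a subquotient has a nonzero singular vector of degree $\beta$, then $c_\la(\beta)=0$.

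Formula \eqref{eq:Ex} makes $\U^-$ into the universal module generated by a singular vector of type $\la$ \cite[\S2]{EK08}. This is valid for non-dominant $\la$ as well, since the relations are Laurent polynomial in the $q_i^{\la_i}$. So $\ch\U^-$ is a sum of characters of simple highest weight modules, of types $\tau(\beta)$ and shifted by degrees $\beta$ with $c_\la(\beta)=0$. The degree $\beta=0$ occurs once. We have $c_\la(\beta+\beta')=c_\la(\beta)+c_{\tau(\beta)}(\beta')$. Inverting this unitriangular system proves the lemma.
\end{proof}

\begin{lem}\label{lem:anti}
If $\ov\al_i$ is real, then $n_{s_i\cdot\beta}=-n_\beta$ for all $\beta\in\Z\Gamma$.
\end{lem}

\begin{proof}
Let $J=\{i,\theta i\}$, a diagram of type $A_1\times A_1$ or $A_2$, and put $Y=X^{\ov\al_i}$. A type for $J$ is a single integer $t$. For $t\ge0$, Lemma~\ref{lem:Cas} applied to $J$ gives
\[
\ch V_J(t)/\ch\U_J^-=1-k_tY^{2t/(2-m_i)+1}
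\]
for some integer $k_t$. We show that $k_t=1$. For $t=0$ this holds because $F_i\phi_0=F_{\theta i}\phi_0\ne0$.

Let $L$ be the finite-dimensional module $L_J(\mu)$ with $\mu_i=1$ and $\mu_{\theta i}=0$. Types drop by $2-m_i\ge1$ at each height. So by Theorem~\ref{thm:LR}, $L\otimes V_J(t)$ is the sum of $V_J(t+1)$ and finitely many shifted modules $V_J(t')$ with $0\le t'\le t$. Divide the characters by $\ch\U_J^-$ and set $Y=1$. By induction we get $1-k_{t+1}=0$.

By Theorem~\ref{thm:main}, $V_\theta(\la)$ is a based $J$-module. Corollary~\ref{cor:filt}(1) and \eqref{eq:dot} give
\[
\frac{\ch V_\theta(\la)}{\ch\U^-}
=\sum_{b\in\B^\hi}\big(X^{\deg b}-X^{s_i\cdot\deg b}\big)\prod_{\al\in\Phi^+\setminus\Phi_J^+}(1-X^{\ov\al})^{\mult\al}.
\]
The longest element of the Weyl group of $J$ permutes $\Phi^+\setminus\Phi^+_J$, preserves multiplicities, and induces $s_i$ on $\Z\Gamma$. So the product is $s_i$-invariant. The lemma follows, as $s_i\cdot(\beta+\beta')=s_i\cdot\beta+s_i\beta'$.
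\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:anti}, the set $\{\beta\mid n_\beta\ne0\}\subset\Gamma$ is a union of orbits for the dot action of $W_\theta$. Let $\beta=\sum_{i\in I/\theta}\beta_i\ov\al_i$ have minimal height in one of these orbits. Then $\langle\Lambda-\beta,\ov\al_i\rangle\ge0$ for every real $\ov\al_i$. By Lemma~\ref{lem:Cas},
\[
0=2c_\la(\beta)=\sum_{i\in I/\theta}\beta_i\,\langle2\Lambda-\beta,\ov\al_i\rangle .
\]
If $\ov\al_i$ is real, then $\langle2\Lambda-\beta,\ov\al_i\rangle\ge\langle\Lambda,\ov\al_i\rangle>0$. If $\ov\al_i$ is not real, it pairs nonpositively with all of $\Gamma$. For such $i$ with $\beta_i>0$ we get
\[
\langle2\Lambda-\beta,\ov\al_i\rangle=2d_i\la_i-\langle\beta-\ov\al_i,\ov\al_i\rangle\ge2d_i\la_i>0 .
\]
Hence $\beta=0$. We have $n_0=1$, and the stabilizer of $\Lambda$ in $W_\theta$ is trivial because $\Lambda$ pairs positively with every real $\ov\al_i$. Lemma~\ref{lem:anti} now gives the formula.
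\end{proof}

\end{document}
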